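\documentclass[leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ve}{\varepsilon}

\title{The degeneration scheme of 4-dimensional\\
Painlev\'e-type equations from five block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawakami, Nakamura and Sakai showed that the unramified 4-dimensional
Painlev\'e-type equations form a list of 22 Hamiltonian systems, 9 partial and
13 ordinary. These degenerate from four Fuchsian cases and can be written with
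the classical Painlev\'e Hamiltonians. We give a short proof. Eighteen of the
systems come from five $2\times2$ block matrices by three substitutions, and the
classical Hamiltonians appear as the diagonal terms of a trace. The other four
are Garnier systems of rank two. One argument treats all the degenerations, and
an elementary count shows that the list is complete.
\end{abstract}

\section{Introduction}

\subsection{Background}

A Painlev\'e-type equation describes the isomonodromic deformation of a linear
differential equation \cite{JMU}. Using Oshima's classification \cite{O}, Sakai
\cite{S} found that Fuchsian equations give four of them with 4-dimensional
phase space: the Garnier, Fuji--Suzuki, Sasano and sixth matrix Painlev\'e
systems. Kawakami, Nakamura and Sakai \cite{KNS} determined the unramified
degenerations of these four. They construct 29 Lax pairs and connect them by a
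separate limit for each arrow of the scheme. For completeness of the list they
rely on the classification of roots by Hiroe and Oshima \cite{HO}; see also
\cite{H2}. Boalch \cite{B} treats uniformly the equations with one pole of order
at most three and otherwise simple poles, which account for 12 of the 22
systems.

Our proof adds moving simple poles to block versions of the Gauss, Kummer,
Weber, Bessel and Airy equations. This gives five matrices and five trace
formulas. Putting scalars in the blocks yields Garnier systems, and putting
full matrices yields the matrix Painlev\'e systems. The main point is that a
residue of rank one, put in the \emph{same} five formulas, yields all the
Fuji--Suzuki, Sasano and Noumi--Yamada systems. This observation and the count
in Section~\ref{sec:complete} are what we believe to be new.

The other ingredients are known. Block Lax pairs for matrix Painlev\'e systems
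appear in \cite{KNS,K,BCR}, and Kawakami \cite{K} gives ramified Lax pairs for
the 4-dimensional systems. Lemma~\ref{lem:ham} is a form of the description of
isomonodromy by quadratic Hamiltonians \cite{Kr,BF}. We use the Laplace
transform as in \cite{Ha,B,Y1,Y2}, and unfold poles as in \cite{H3}. The
coordinates \eqref{eq:QP} and, up to elementary changes, the four matrices of
Section~\ref{sec:four} are taken from \cite{KNS}. We use no result of
\cite{KNS,S,HO} and no classification of spectral types.

\subsection{Spectral types}

Consider $dY/dx=A(x)Y$ with $A$ a rational $m\times m$ matrix. We call it
\emph{unramified} if at each pole the polar part of $A\,dx$ is holomorphically
conjugate to a diagonal normal form
$\Lambda\,dz=\diag(\lambda_1,\dots,\lambda_m)\,dz$. The residues of the
$\lambda_a$ are the \emph{exponents}. A \emph{twist} multiplies $Y$ by a scalar
function with rational logarithmic derivative. After a twist, the leading term
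at each pole is not scalar.

At a pole of order $r$, group the indices $a$ according to the first $j$
coefficients of $\lambda_a$, for $j=1,\dots,r$. This gives $r$ partitions of
$m$, each refining the previous one, which we call the \emph{levels}. They are
written with nested parentheses: $(11)(1)$ has the levels $21,111$, and
$((11))((1))$ has the levels $21,21,111$. The list over all poles is the
\emph{spectral type}. The pole order $d(a,b)$ of $\lambda_a-\lambda_b$ is the
number of levels separating $a$ from $b$.

The polar parts conjugate to a given one form a coadjoint orbit $O_i$. The
\emph{phase space} $M$ is the symplectic quotient of $\prod O_i$ by
$\mathrm{GL}_m$, that is, the space of irreducible $A$ with these local data up
to constant conjugation. If it is not empty, it is a connected symplectic
manifold \cite{H1}, and
\begin{equation}\label{eq:dim}
\dim M=\sum_i\dim O_i-2m^2+2,\qquad \dim O_i=\sum_{a,b}d_i(a,b).
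\end{equation}
If $\dim M=4$, this forces the multiplicities of the exponents to be coprime.

The exponents $\theta_j$ are always assumed \emph{generic}. This means that an
integral combination $\sum n_j\theta_j$, with the same sum of coefficients at
every pole, is rational only if it is a multiple of the Fuchs relation. When
the multiplicities are coprime, the equation is then irreducible, since a
subsystem would have a Fuchs relation of its own.

The \emph{times} are the poles and the non-residue coefficients of the normal
forms, modulo twists and M\"obius transformations. The finest level at a pole
contributes one time, any other level with $\ell$ parts contributes $\ell-1$,
and $3$ is subtracted from the total.

\subsection{The degeneration scheme}

The scheme starts from the four Fuchsian types
\begin{equation}\label{eq:source}
11,11,11,11,11\qquad 21,21,111,111\qquad 31,22,22,1111\qquad 22,22,22,211 .
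\end{equation}
An \emph{arrow} merges two poles whose levels together form a refining
sequence. The types in the scheme thus correspond to the decompositions of
these four lists into refining sequences. Since $31$ and $22$ are the only
incomparable partitions that occur, there are $7+9+6+7=29$ types. They are the
entries of Table~\ref{tab} that are not in square brackets.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
system & case & spectral type of $A$ & after Laplace transform\\ \hline
Gar$^{1+1+1+1+1}$ & (G), VI & $11,11,11,11,11$ & \\
Gar$^{2+1+1+1}$ & (G), V & $(1)(1),11,11,11$ & $(1)(1)(1),21,21$\\
Gar$^{3+1+1}$ & (G), IV & $((1))((1)),11,11$ & $((1)(1))((1)),21$\\
Gar$^{3/2+1+1+1}$ & (G), III & [ramified] & $(2)(1),(1)(1)(1)$\\
Gar$^{5/2+1+1}$ & (G), II & [ramified] & $(((1)(1)))(((1)))$\\
Gar$^{2+2+1}$ & & $(1)(1),(1)(1),11$ & \\
Gar$^{3+2}$ & & $((1))((1)),(1)(1)$ & \\
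Gar$^{4+1}$ & & $(((1)))(((1))),11$ & \\
Gar$^{5}$ & & $((((1))))((((1))))$ & \\ \hline
FS$^{A_5}$ & (C), VI & $[31,22,211,211]$ & $21,21,111,111$ (two transforms)\\
Ss$^{D_6}$ & (C), VI & $31,22,22,1111$ & \\
FS$^{A_4}$ & (C), V & $[(2)(11),31,211]$ & $(11)(1),21,111$\\
NY$^{A_5}$ & (C), V & $(11)(11),31,22$ & $(2)(1),111,111$\\
Ss$^{D_5}$ & (C), V & $(2)(2),31,1111$ & $(111)(1),22,22$\\
NY$^{A_4}$ & (C), IV & $((11))((11)),31$ & $((11))((1)),111$\\
FS$^{A_3}$ & (C), III & [ramified] & $(11)(1),(11)(1)$\\
Ss$^{D_4}$ & (C), III & [ramified] & $(2)(2),(111)(1)$\\ \hline
Mat$_{\rm VI}$ & (M), VI & $22,22,22,211$ & \\
Mat$_{\rm V}$ & (M), V & $(2)(11),22,22$ & $(2)(2),22,211$\\
Mat$_{\rm IV}$ & (M), IV & $((2))((11)),22$ & $((2))((2)),211$\\
Mat$_{\rm III}$ & (M), III & [ramified] & $(2)(2),(2)(11)$\\
Mat$_{\rm II}$ & (M), II & [ramified] & $(((2)))(((11)))$\\ \hline
\end{tabular}
\caption{The 22 systems and the 29 spectral types. The matrices $A$ are given in
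Section~\ref{sec:lax}.}\label{tab}
\end{table}

\begin{thm}[\cite{KNS}, with \cite{HO} for part (3)]\label{main}
\leavevmode
\begin{enumerate}
\item[(1)] For each of the 29 types, the Painlev\'e-type equation is the
Hamiltonian system of Section~\ref{sec:list} named in its row of
Table~\ref{tab}, in canonical coordinates valid at a generic point of $M$.
There are 22 such systems, 9 with two times and 13 with one.
\item[(2)] Every arrow is realized by a confluence of poles under which the Lax
pairs and, in suitable canonical coordinates, the Hamiltonians converge. If the
number of times increases, the limit is the restriction of the new system to a
curve in its times.
\item[(3)] Twists, M\"obius transformations and Laplace transforms carry every
unramified equation with $\dim M=4$ either to one of the 29 types, or to a
Fuchsian equation with three poles, which has no time.
\end{enumerate}
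\end{thm}

As in \cite{KNS}, the number 22 counts the systems in the list. We do not
discuss whether other transformations relate them.

Section~\ref{sec:list} lists the Hamiltonians and Section~\ref{sec:lax} the
linear equations. Section~\ref{sec:proof} derives the former from the latter,
and then treats the Laplace transform, the degenerations and completeness.

\section{The Hamiltonians}\label{sec:list}

All systems have the form $\partial q_j/\partial t_i=\partial H_i/\partial p_j$,
$\partial p_j/\partial t_i=-\partial H_i/\partial q_j$. Terms of $H_i$ free of
$q$ and $p$ are ignored throughout. The classical Painlev\'e Hamiltonians are
$h_J/e_J$, where $e_{\rm VI}=t(t-1)$, $e_{\rm V}=e_{\rm III}=t$,
$e_{\rm IV}=e_{\rm II}=1$, and
\begin{align*}
h_{\rm VI}(\alpha,\beta,\gamma,\delta)&=q(q-1)(q-t)p^2+\alpha(\alpha+\beta)q\\
&\quad+\{\delta q(q-1)-(2\alpha+\beta+\gamma+\delta)q(q-t)+\gamma(q-1)(q-t)\}p,\\
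h_{\rm V}(\alpha,\beta,\gamma)&=q(q-1)p(p+t)+\beta qp+\gamma p-(\alpha+\gamma)tq,\\
h_{\rm IV}(\alpha,\beta)&=qp(p-q-t)+\beta p+\alpha q,\\
h_{\rm III}(\alpha,\beta)&=q^2p^2-(q^2-\beta q-t)p-\alpha q,\\
h_{\rm II}(\alpha)&=p^2-(q^2+t)p-\alpha q .
\end{align*}
We write $h_J[s]$ for the following specializations. The last column shows the
parameters attached to $J$; the others among $\kappa,\kappa',\nu,\mu,\mu'$ are
zero.
\begin{equation}\label{eq:hs}
\begin{array}{lll}
\rm VI&h_{\rm VI}(s,\mu-s,\nu-\mu,\mu-\kappa-\nu-s)&\kappa,\nu,\mu,\mu'\\
\rm V&h_{\rm V}(s+\kappa-\mu,\kappa-\kappa'-s,\mu-\kappa)&\kappa,\kappa',\mu,\mu'\\
\rm IV&h_{\rm IV}(s,-\mu)&\mu,\mu'\\
\rm III&h_{\rm III}(-s,\kappa-\kappa'-s)&\kappa,\kappa',\mu\\
\rm II&h_{\rm II}(-s)&\mu
\end{array}
\end{equation}
Put $w_j=s_j-q_jp_j$.

\paragraph{(G) Five Garnier systems.} For $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:G}
H_i=\frac{h_J[s_i](t_i;q_i,p_i)+c_J}{e_J(t_i)}
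+\frac{(p_1(q_1-q_2)-s_1)(p_2(q_2-q_1)-s_2)}{t_i-t_j},
\end{equation}
where
\begin{gather*}
c_{\rm VI}=-(t_i-1)q_iw_ip_j-q_jp_j\{(q_i-t_i)w_i+t_i(q_i-1)p_i\},\\
c_{\rm V}=-p_iq_j(p_j+w_j),\qquad c_{\rm IV}=p_iq_jp_j,\qquad
c_{\rm III}=-q_iw_ip_j,\qquad c_{\rm II}=p_ip_j .
\end{gather*}

\paragraph{(C) Eight coupled systems.} These are the Fuji--Suzuki \cite{FS},
Sasano \cite{Ss} and Noumi--Yamada \cite{NY} systems:
\begin{equation}\label{eq:C}
e_JH=h_J[s_1](t;q_1,p_1)+h_J[s_2](t;q_2,p_2)+c .
\end{equation}
The two parameters in the \emph{pair} below depend on $j=1,2$, the others do
not, and $s_j=\mu_j+\mu'_j-\kappa_j-\kappa'_j-\nu_j$.
\[
\begin{array}{llll}
&J&\text{pair}&c\\ \hline
{\rm FS}^{A_5}&\rm VI&(\kappa,\nu)&
q_1(q_2-1)\{((q_1-t)p_1-s_1)p_2+p_1((q_2-t)p_2-s_2)\}\\
&&&\qquad{}+(t-1)s_2q_1p_1+ts_1(q_2-1)p_2\\
{\rm Ss}^{D_6}&\rm VI&(\mu',\mu)&
q_1((q_1-1)p_1-s_1)(2(q_2-t)p_2-s_2)+s_1(q_2-t)p_2\\
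{\rm FS}^{A_4}&\rm V&(\kappa,\mu)&
p_1(q_2-1)((q_1+q_2)p_2-s_2)-s_2q_1p_1-s_1(q_2-1)p_2\\
{\rm NY}^{A_5}&\rm V&(\mu',\mu)&2q_1p_1(q_2-1)p_2-s_2q_1p_1-s_1(q_2-1)p_2\\
{\rm Ss}^{D_5}&\rm V&(\kappa',\kappa)&2q_1((q_1-1)p_1-s_1)p_2+s_1p_2\\
{\rm NY}^{A_4}&\rm IV&(\mu',\mu)&2q_1p_1p_2-s_1p_2\\
{\rm FS}^{A_3}&\rm III&(\kappa,\mu)&p_1(q_1+q_2)(q_2p_2-s_2)-s_1q_2p_2\\
{\rm Ss}^{D_4}&\rm III&(\kappa',\kappa)&2q_1(q_1p_1-s_1)p_2
\end{array}
\]

\paragraph{(M) Five matrix Painlev\'e systems.} Here
$e_JH=\tr h_J[s](t;Q,P)$, where
\begin{equation}\label{eq:QP}
Q=\mat{q_1}{1}{-q_2}{q_1},\qquad
P=\mat{p_1/2}{-p_2}{q_2p_2-\omega}{p_1/2},\qquad [P,Q]=\diag(\omega,-\omega).
\end{equation}
For $J={\rm VI}$ the leading term is read as $Q(Q-1)P(Q-t)P$. In the other
terms the order of the factors changes the trace at most by a constant.

\paragraph{Four more Garnier systems.} For Gar$^{2+2+1}$,
\begin{align*}
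t_1H_1&=h_{\rm V}(s+\kappa-\mu,\kappa-s,\mu-\kappa;t_1;q_1,p_1)+q_1q_2(q_1p_1-s)\\
&\qquad+q_2p_2(s+p_1-2q_1p_1)+(t_2/t_1)p_1(q_1-p_2),\\
t_2H_2&=h_{\rm III}(\mu-\kappa-s,-\kappa;t_2;q_2,p_2)-q_2(q_1-1)(q_1p_1-s)
-(t_2/t_1)p_1(q_1-p_2).
\end{align*}
For Gar$^{3+2}$,
\begin{align*}
t_1H_1&=h_{\rm III}(\mu,s+1;t_1;q_1,p_1)+t_1(p_1p_2-p_1-q_2)+q_1q_2(p_2-q_2-t_2),\\
H_2&=h_{\rm IV}(s,-\mu;t_2;q_2,p_2)-q_1p_1(p_2-2q_2-t_2)-q_1q_2+t_1p_1.
\end{align*}
For Gar$^{4+1}$,
\begin{align*}
H_1&=h_{\rm II}(\mu;t_1;q_1,p_1)+q_2p_2(q_1-q_2+t_2)+p_1p_2+sq_2,\\
H_2&=-q_2p_2^2+\mu p_2+sp_1+p_1p_2(q_1-2q_2+t_2)+(q_1-t_2)q_2(q_2p_2-s)
+(t_1+t_2^2)q_2p_2.
\end{align*}
For Gar$^{5}$,
\begin{align*}
H_1&=-q_1(q_1p_1+\mu)+q_2(q_1(p_2+q_2)-2p_1+t_1)+p_1(p_2-2t_2),\\
H_2&=h_{\rm IV}(-1,-\mu;2t_2;q_2,p_2)+q_1q_2(q_1q_2-2p_1+t_1)+p_1(p_1-q_1p_2-t_1).
\end{align*}

\begin{rem}
Nineteen of these are the Hamiltonians of \cite[\S3]{KNS}, once the parameters
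are renamed and terms linear in $p_j$ are absorbed into $h_J$. For FS$^{A_5}$
and Ss$^{D_6}$ one first exchanges the points $0$ and $t$ by
$\tilde q_j=(q_j-t)/(1-t)$, $\tilde p_j=(1-t)p_j$, $\tilde t=t/(t-1)$. For
Gar$^{1+1+1+1+1}$ the canonical coordinates of \cite{KNS} are
$(-t_jp_j/\sigma,\ \sigma q_j/t_j)$, with $\sigma=\mu-q_1p_1-q_2p_2$.
\end{rem}

\section{Linear equations and their deformation}\label{sec:lax}

A family $A(x,t)$ is isomonodromic if some $B$, rational in $x$, satisfies the
Lax equation
\begin{equation}\label{eq:lax}
\partial_tA-\partial_xB+[A,B]=0 .
\end{equation}
Let $G$ be the formal gauge transformation to the normal form $\Lambda$ at a
pole. Transform \eqref{eq:lax} by $G$. The entries of the new $B$ between
distinct $\lambda_a$ solve first order equations that have no nonzero Laurent
solution, so they vanish. Hence
\begin{equation}\label{eq:B}
B=G\,\Xi\,G^{-1}+\text{holomorphic},\qquad \partial_x\Xi=\partial_t\Lambda .
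\end{equation}
Thus the variation of the times determines $B$ up to a constant matrix, and so
determines the flow on $M$. To identify a Painlev\'e-type equation it is
therefore enough to exhibit one Lax pair for each time.

\subsection{Five block matrices}

Let $m=2k$, and divide matrices into $k\times k$ blocks. Put
\begin{equation}\label{eq:A}
A=\sum_i\frac{R_i}{x-t_i}+C_J(x),\qquad \sum_iR_i=\mat{r_{11}}{r_{12}}{r_{21}}{r_{22}},
\end{equation}
where
\begin{align*}
C_{\rm VI}&=\frac1x\mat{0}{0}{-\sigma-r_{21}}{\kappa}
+\frac1{x-1}\mat{\sigma}{\nu-\sigma}{\sigma}{\nu-\sigma},\qquad \sigma=\mu-r_{11},\\
C_{\rm V}&=\mat{0}{0}{-1}{1}+\frac1x\mat{\kappa}{\mu-\kappa-r_{11}-r_{12}}{0}{\kappa'},
\qquad C_{\rm IV}=\mat{0}{r_{11}-\mu}{1}{x},\\
C_{\rm III}&=\mat0100+\frac1x\mat{\kappa}{0}{1-r_{21}}{\kappa'},
\qquad C_{\rm II}=\mat{0}{r_{21}-x}{1}{0}.
\end{align*}
The parameters in the last column of \eqref{eq:hs} are now $k\times k$
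\emph{exponent matrices}. The pole $0$ has $\kappa,\kappa'$, the pole $1$ has
$\nu$, and $\infty$ has $\mu,\mu'$, taken as coefficients of $1/x$. They are
subject to
\begin{equation}\label{eq:rho}
\rho:=r_{11}+r_{22}=\mu+\mu'-\kappa-\kappa'-\nu .
\end{equation}
Each moving residue has the form
\begin{equation}\label{eq:R}
R=\col{Q}{1}\,(P,\ S-PQ),
\end{equation}
with one of the following three substitutions.
\begin{itemize}
\item[(G)] $k=1$, and there are two moving poles, with
$(Q,P,S)=(q_i,p_i,s_i)$.
\item[(C)] $k=2$, and there is one moving pole, with residue of rank one:
\[
Q=\mat{q_1}00{q_2},\qquad P=\mat{p_1}{p_2}{p_1}{p_2},\qquad
S=\mat{s_1}{s_2}{s_1}{s_2}.
\]
The first exponent matrix of the pair is upper triangular and the second is
lower triangular, each with constant diagonal. The others are scalar. The two
off-diagonal entries are determined by \eqref{eq:rho}.
\item[(M)] $k=2$, and there is one moving pole, with $Q,P$ as in \eqref{eq:QP}
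and $S=s$ scalar. Here $\mu$ is a scalar plus $[Q,P]$, and the other exponent
matrices are scalar. In the Hamiltonian, $\mu$ denotes the scalar part.
\end{itemize}
Case (C) needs two exponent matrices, so it does not occur for $J={\rm II}$.

\subsection{Four matrices of rank two}\label{sec:four}

Let $R_j$ be \eqref{eq:R} with $(Q,P,S)=(q_j,p_j,s)$. Write $(\ )_-$ for the
polar part.

For Gar$^{2+2+1}$, put $\zeta=-q_2x/t_2$, $\lambda=\kappa/x+t_2/x^2$ and
$\pi=u/x-t_2p_2/x^2$, where $u=\mu-\kappa+q_2p_2-q_1(p_1+s-q_1p_1)$. Then
\[
A=\mat00{-1}1+\frac{R_1}{x-t_1}+\left(\col1\zeta(\lambda-\pi\zeta,\ \pi)\right)_- .
\]
For Gar$^{3+2}$, put $y=x-t_2$, $\zeta=q_2-p_1y$, $\lambda=s/y-t_1/y^2$ and
$\pi=p_2/y+q_1/y^2$. Then
\[
A=\mat{0}{q_2p_2-q_1p_1-\mu}{1}{x}+\left(\col\zeta1(\pi,\ \lambda-\pi\zeta)\right)_- .
\]
For Gar$^{4+1}$,
\[
A=\mat{-p_1}{p_1(x+q_1)-q_2p_2+\mu}{x-q_1}{p_1-x^2-t_1}+\frac{R_2}{x-t_2}.
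\]
For Gar$^{5}$, with $a=p_1-q_1q_2-q_2x$,
\[
A=\mat{a}{q_2x^2-p_1x+q_1p_1-q_2(p_2-q_2-2t_2)+\mu}{-x^2-q_1x-p_2}{x^3+2t_2x+t_1-a}.
\]

\section{Derivation}\label{sec:proof}

\subsection{Two general lemmas}

The two lemmas apply to arbitrary coadjoint orbits of polar parts, ramified or
not. We omit $dx$ in residues.

\begin{lem}\label{lem:ham}
Suppose that each pole $i$ has a local coordinate $z_i$, depending on $t$, in
which the polar part of $A\,dx$ lies in a fixed orbit $O_i$. Let
$v_i=\partial x/\partial t$ at fixed $z_i$. Then the flow on $M$ of
\[
H=\tfrac12\sum_i\res_i\,v_i\tr A^2
\]
satisfies \eqref{eq:lax}, with $B=-\sum_i(v_iA)_-$ up to a constant matrix.
\end{lem}

\begin{proof}
In the variables $(z_i,t)$ we have $A\,dx+B\,dt=A_i\,dz_i+N_i\,dt$, and
$N_i=B+v_iA$ is holomorphic at the pole. A rational 1-form without poles is
zero. So \eqref{eq:lax} is equivalent to $\partial_tA_i=[N_i,A_i]$ modulo
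holomorphic terms, for all $i$. On the other hand,
$\sum_i\res_i\tr(B\,\delta A)=0$ by the residue theorem, and so
$\delta H=\sum_i\res_i\tr(N_i\,\delta A)$. Thus $(N_i)$ is the gradient of $H$,
and these equations are Hamilton's equations on the orbits.
\end{proof}

Write the polar part at a pole as that of $G\Lambda G^{-1}$, with $\Lambda$
fixed. The symplectic form of the orbit is the differential of the
\emph{potential}
\begin{equation}\label{eq:pot}
\res\tr(A\,dG\,G^{-1}),
\end{equation}
where $d$ is taken at fixed $z_i$. The potential of $M$ is the sum over the
poles. We consider potentials modulo closed forms.

\begin{lem}\label{lem:pot}
A right factor of $G$ may be omitted in \eqref{eq:pot} if it lies in a group on
whose Lie algebra $\res\tr(\Lambda[X,X'])$ vanishes. In particular, if
$\Lambda$ is diagonal, one may use any $G$ for which the polar part of
$G^{-1}AG$ is triangular with diagonal $\Lambda$.
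\end{lem}

\begin{proof}
A right factor $g$ contributes $\res\tr(\Lambda g^{-1}dg)$, which is closed by
the Maurer--Cartan equation. For the second statement, the usual term by term
diagonalization of a triangular polar part uses only triangular matrices, and
their commutators have zero diagonal.
\end{proof}

\subsection{Eighteen Hamiltonians}

\begin{lem}\label{lem:darboux}
In cases {\rm (G), (C)} and {\rm (M)}, the polar parts of \eqref{eq:A} lie in
fixed orbits, the potential is $p_1dq_1+p_2dq_2$, and $\dim M=4$. For
$J={\rm VI},{\rm V},{\rm IV}$ the spectral type is the one in Table~\ref{tab}.
\end{lem}

\begin{proof}
At a moving pole take $G=\left(\begin{smallmatrix}1&Q\\0&1\end{smallmatrix}\right)$.
Then $G^{-1}RG=\left(\begin{smallmatrix}0&0\\P&S\end{smallmatrix}\right)$, and $S$
is constant. So the moving poles contribute
$\sum\tr(P\,dQ)=p_1dq_1+p_2dq_2$. We show that the other poles contribute zero.

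\emph{Simple poles.} At each fixed simple pole, including $\infty$ for
$J={\rm VI}$, the residue is block triangular in a constant basis. Its diagonal
blocks are zero or, up to sign, exponent matrices. These are triangular with
constant diagonal, so we may take $G$ constant.

\emph{The pole $\infty$ for $J={\rm V},{\rm IV}$.} For V, use the constant basis
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. In it
$A=\diag(0,1)+L/x+O(x^{-2})$, and $L$ has diagonal blocks $\mu,\mu'$. Take
$G=1+\eta/x$ with $\eta$ off-diagonal. The contribution is
$-\tr(\diag(0,1)\,d\eta)=0$. For IV, take
$G=\left(\begin{smallmatrix}1&0\\\eta&1\end{smallmatrix}\right)$ with
$\eta=-x^{-1}-r_{21}x^{-2}$. The polar part of $G^{-1}AG$ is block triangular
with diagonal blocks $\mu/x$ and $x+\mu'/x$. The contribution
$\res\tr(A_{12}\,d\eta)$ is zero, since $A_{12}=O(1)$ and $d\eta=O(x^{-2})$.

These descriptions also give the spectral types.

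\emph{The pole $\infty$ for $J={\rm III},{\rm II}$.} Its order is $r=2$ or $3$
respectively. Let $E_{\alpha\beta}$ be the block matrix units, and put
$\varpi=\pm E_{12}+E_{21}/x$, with the plus sign for III. Then
$\varpi^2=\pm1/x$. The image of $\operatorname{ad}E_{12}$ consists of the
matrices with zero $(2,1)$ block and opposite diagonal blocks. Hence, modulo
$O(x^{-2})$, the matrix $A$ is conjugate to
\[
\Lambda=x^{r-2}\varpi+\mu E_{11}/x
\]
by a matrix $1+G_1/x$ for III, and by a matrix $1+r_{21}E_{11}/x+G_2/x^2$ for
II. The matrix $\mu$ is constant except for FS$^{A_3}$. There we diagonalize it
by a further conjugation by $\diag(1+n,1+n)$, with $n$ strictly lower
triangular.

Lemma~\ref{lem:pot} allows us to omit all these factors. For III, a commutator
in the Lie algebra they generate is, modulo $O(x^{-2})$, a sum of terms
$[\diag(n,n),G_1]/x$. It pairs to zero with $\Lambda$ because $\diag(n,n)$
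commutes with $E_{12}$. For II, a commutator has the form
$gE_{11}/x^2+O(x^{-3})$, and $\tr(E_{12}\,gE_{11})=0$.

\emph{Dimension.} In the last two cases the stabilizer of $\Lambda$ contains
the following independent elements, where $a$ is a $k\times k$ matrix acting
on every block:
\begin{itemize}
\item $a$, if it commutes with $\mu$;
\item $a\varpi+gE_{11}x^{1-r}$, for any $a$ and a suitable $g$ (the commutator
of $a\varpi$ with $\Lambda$ is $\mp\mu aE_{12}/x+O(x^{-2})$, which the second
term cancels);
\item $a\varpi^j$, for any $a$ and $2\le j<2r$.
\end{itemize}
So the orbit has dimension at most $2rk^2$ plus that of the conjugacy class of
$\mu$. By \eqref{eq:dim}, a fixed unramified pole of order $r$ has dimension
$2rk^2$ plus those of the classes of its exponent matrices. The orders of the
fixed poles always add up to $3$. Counting the fixed poles, the exponent
matrices, the moving poles and the quotient, we find that $\dim M$ is at most
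\[
6+0+4-6,\qquad 24+4+6-30,\qquad 24+2+8-30
\]
in cases (G), (C), (M). Each is $4$. Equality holds because the symplectic form
pulls back to $\sum dp_j\wedge dq_j$.
\end{proof}

Thus $(q,p)$ are canonical coordinates on $M$. Apply Lemma~\ref{lem:ham} with
the coordinates $x-t_i$ at the moving poles. In these coordinates the polar
parts depend only on $(q,p)$. So the Hamiltonians are
\begin{equation}\label{eq:H}
H_i=\tr(R_iC_J(t_i))+\sum_{j\ne i}\frac{\tr(R_iR_j)}{t_i-t_j}.
\end{equation}
Multiplying out, $e_J(t)\tr(R\,C_J(t))$ is the trace of the following
$k\times k$ matrix. The underlined blocks come from $C_J$, and
$X=r_{12}+t(r_{11}-r_{21}-r_{22})$.
\begin{equation}\label{eq:five}
\begin{array}{ll}
\rm VI&(t-1)(\kappa r_{22}-r_{12}\ur_{21})+(\mu-\ur_{11})X+t\nu(r_{21}+r_{22})\\
\rm V&t(r_{22}-r_{12})+\kappa(r_{11}-r_{21})+\kappa'r_{22}+\mu r_{21}
-r_{21}(\ur_{11}+\ur_{12})\\
\rm IV&r_{12}+t\,r_{22}-\mu r_{21}+r_{21}\ur_{11}\\
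\rm III&r_{12}+t\,r_{21}+\kappa r_{11}+\kappa'r_{22}-r_{12}\ur_{21}\\
\rm II&r_{12}-t\,r_{21}+r_{21}\ur_{21}
\end{array}
\end{equation}
For scalars $(r_{11},r_{12},r_{21},r_{22})=(qp,\ q(s-qp),\ p,\ s-qp)$, these
five expressions are the $h_J[s]$ of \eqref{eq:hs}. We now make the three
substitutions.

\paragraph{Case (G).} The plain entries in \eqref{eq:five} belong to $R_i$ and
the underlined ones to $R_i+R_j$. The part from $R_i$ gives $h_J[s_i]$, and the
part from $R_j$ gives $c_J$. Since
$\tr R_1R_2=(p_1(q_2-q_1)+s_1)(p_2(q_1-q_2)+s_2)$, we obtain \eqref{eq:G}.

\paragraph{Case (M).} The matrix $[Q,P]$ is orthogonal under the trace to $1$,
$Q$, $P$, $QP+PQ$ and $QPQ$, hence to $X$ and $r_{21}$. So only the scalar part
of $\mu$ matters. Terms of degree at most one in $P$ are then the same as in
the scalar case. The quadratic terms are
\[
\tr Q(Q-1)P(Q-t)P,\quad \tr(QPQP-QP^2),\quad \tr QP^2,\quad \tr QPQP,\quad \tr P^2
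\]
for $J={\rm VI},\dots,{\rm II}$. Finally
$\tr(QPQP-Q^2P^2)=\frac12\tr[Q,P]^2$ is constant.

\paragraph{Case (C).} Denote the entries of a block by upper indices. Then
\[
r_{11}^{ij}=q_ip_j,\quad r_{12}^{ij}=q_iw_j,\quad r_{21}^{ij}=p_j,\quad
r_{22}^{ij}=w_j,\quad \rho^{ij}=q_ip_j+w_j,
\]
and $X^{ij}=(q_i-t)w_j+t(q_i-1)p_j$. Each term of \eqref{eq:five} is a product
of at most two blocks, and
\[
\tr UV=U^{11}V^{11}+U^{22}V^{22}+(U^{12}V^{21}+U^{21}V^{12}).
\]
The diagonal entries of the blocks are those of the scalar case. \emph{So the
first two terms give the two classical Hamiltonians in \eqref{eq:C}, and the
bracket gives the coupling.} The terms quadratic in $r$ contribute
\begin{align*}
k_{\rm III}&=-q_1p_1w_2-q_2p_2w_1,&k_{\rm IV}&=(q_1+q_2)p_1p_2,\\
k_{\rm V}&=k_{\rm III}-k_{\rm IV},&
k_{\rm VI}&=(t-1)k_{\rm III}-q_1p_2X^{21}-q_2p_1X^{12}.
\end{align*}
By \eqref{eq:rho}, the off-diagonal entry of a triangular exponent matrix is
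$\rho^{ij}$ for $\mu,\mu'$, and $-\rho^{ij}$ for $\kappa,\kappa',\nu$. The
couplings are therefore
\[
\begin{array}{llll}
{\rm FS}^{A_5}&k_{\rm VI}-(t-1)\rho^{12}w_1-t\rho^{21}(p_2+w_2)\quad&
{\rm Ss}^{D_6}&k_{\rm VI}+\rho^{21}X^{12}\\
{\rm FS}^{A_4}&k_{\rm V}-\rho^{12}(q_2-1)p_1+\rho^{21}p_2&
{\rm NY}^{A_5}&k_{\rm V}+\rho^{21}p_2\\
{\rm Ss}^{D_5}&k_{\rm V}-\rho^{12}w_1-\rho^{21}(q_1-1)p_2&
{\rm NY}^{A_4}&k_{\rm IV}-\rho^{21}p_2\\
{\rm FS}^{A_3}&k_{\rm III}-\rho^{12}q_2p_1&
{\rm Ss}^{D_4}&k_{\rm III}-\rho^{12}w_1-\rho^{21}q_1p_2 .
\end{array}
\]
Substituting $w_j=s_j-q_jp_j$ gives the column $c$ of Section~\ref{sec:list}.
For example,
\[
k_{\rm IV}-\rho^{21}p_2=(q_1+q_2)p_1p_2-(q_2p_1+s_1-q_1p_1)p_2=2q_1p_1p_2-s_1p_2 .
\]

\subsection{The remaining four Hamiltonians}

Here $\dim M=4$ by \eqref{eq:dim}. Since $\tr A$ is free of $q$ and $p$,
Lemma~\ref{lem:ham} gives $H=-\sum\res v\det A$. At each pole we use
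$G=1+\zeta E$, where $E$ is an off-diagonal matrix unit. Suppose that
$d\zeta$ is computed at a fixed value of another coordinate $y$ instead of $z$.
Then \eqref{eq:pot} has an extra term in $dt$, which changes $H$ by
\begin{equation}\label{eq:corr}
-\res\,(\partial y/\partial t)_z\,\tr(AE)\,\partial_y\zeta .
\end{equation}

\paragraph{Gar$^{2+2+1}$.} Take $z=x/t_2$ at the double pole, so that
$\zeta=-q_2z$. This pole contributes $\res\pi\,d\zeta=p_2dq_2$, and $t_1$
contributes $p_1dq_1$. The pole $\infty$ is as for $J={\rm V}$. Hence
\[
H_1=-\res_{t_1}\det A,\qquad t_2H_2=-\res_0\,x\det A .
\]

\paragraph{Gar$^{3+2}$.} Take $z=y/t_1$. The double pole contributes
$\res\pi\,d\zeta=p_2dq_2-q_1dp_1$, and $\infty$ is as for $J={\rm IV}$. The term
\eqref{eq:corr} is $q_1p_1/t_1$ for the time $t_1$, and zero for $t_2$. Hence
\[
t_1H_1=-\res_{t_2}y\det A+q_1p_1,\qquad H_2=-\res_{t_2}\det A .
\]

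\paragraph{Gar$^{4+1}$ and Gar$^5$.} The eigenvalues at $\infty$ are
$\mu/x+O(x^{-2})$ and $\partial_x\varphi+O(1/x)$, where $\varphi=-x^3/3-t_1x$ or
$\varphi=x^4/4+t_2x^2+t_1x$ respectively. Choose $z$ so that $\varphi$ is a
fixed monomial in $1/z$. Then $v=-\partial_t\varphi/\partial_x\varphi$.

For Gar$^{4+1}$ take $E=E_{21}$ and $\zeta=x^{-1}-q_1x^{-2}+O(x^{-3})$. Then
$\res_\infty A_{12}\,d\zeta=p_1dq_1$, and the pole $t_2$ contributes $p_2dq_2$.
The term \eqref{eq:corr} vanishes, and $v=-1/x+O(x^{-3})$ for the time $t_1$.
Hence
\[
\det A=-\mu x-H_1+O(1/x),\qquad H_2=-\res_{t_2}\det A .
\]
For Gar$^5$ take $E=E_{12}$ and
$\zeta=q_2x^{-1}-p_1x^{-2}+\zeta_3x^{-3}+\cdots$. Then
$\res_\infty A_{21}\,d\zeta=p_2dq_2-q_1dp_1+d\zeta_3$. We have
$v=-x^{-2}+O(x^{-4})$ for $t_1$ and $v=-x^{-1}+O(x^{-3})$ for $t_2$. The term
\eqref{eq:corr} is $0$ and $-q_2$ respectively. Hence
\[
\det A=\mu x^2-H_1x-(H_2+q_2).
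\]

In all four cases the potential is $p_1dq_1+p_2dq_2$ modulo exact forms.
Expanding the four determinants gives the Hamiltonians of
Section~\ref{sec:list}.

\subsection{The Laplace transform}\label{sec:laplace}

The Laplace transform replaces $(x,\partial_x)$ by $(-\partial_\xi,\xi)$.

\begin{lem}\label{lem:laplace}
If an irreducible equation of rank at least two has a Lax pair, then so does its
Laplace transform.
\end{lem}

\begin{proof}
Let $K$ be a field of functions of $t$, closed under $\partial_t$ and containing
the coefficients. The equation is a differential module $\mathcal N$ over
$K(x)$. A Lax pair is an action of $\partial_t$ on $\mathcal N$ commuting with
$x$ and $\partial_x$. Let $\mathcal N_0\subset\mathcal N$ be a simple submodule
over the Weyl algebra $K\langle x,\partial_x\rangle$; it exists because
holonomic modules have finite length. By irreducibility,
$\mathcal N/\mathcal N_0$ is a torsion $K[x]$-module. The map
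$\mathcal N_0\to\mathcal N/\mathcal N_0$ induced by $\partial_t$ is linear over
the Weyl algebra. Its source is simple and torsion free, so it is zero. Thus
$\partial_t$ acts on $\mathcal N_0$, and hence on the Laplace transform
$K(\partial_x)\otimes_{K[\partial_x]}\mathcal N_0$.
\end{proof}

We now compute the transform of \eqref{eq:A}. For $J={\rm V},{\rm III}$, first
twist so that an exponent of largest multiplicity at $0$ vanishes. Factor the
residue at each finite pole $u$ as $b^uc^u$, with $c^ub^u$ constant, diagonal
and invertible. Then $A=C(x)+b(x-T)^{-1}c$, where $C$ is a polynomial and $T$ is
diagonal with the finite poles as eigenvalues. By Lemma~\ref{lem:pot} the
potential is $\tr(c\,db)$. The equation reads
\begin{equation}\label{eq:pencil}
\partial_xY=C(x)Y+bZ,\qquad (x-T)Z=cY .
\end{equation}
Let $Y_1,Y_2$ and $b_1,b_2$ be the block rows of $Y$ and $b$, and let $c_1,c_2$
be the block columns of $c$. Make the replacement in \eqref{eq:pencil}. If $C$
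is constant we eliminate $Y$, and otherwise we eliminate $Y_1$. We obtain an
equation for $Z$, or for $(Y_2,Z)$, with matrix
\begin{align}
\hat A&=-T-c(\xi-C)^{-1}b&&(J={\rm VI,V,III}),\label{eq:La}\\
\hat A&=\mat{-\xi}{b_2}{-c_2}{-T}+\frac1\xi\col{1}{-c_1}(r_{11}-\mu,\ b_1)
&&(J={\rm IV}),\label{eq:Lb}\\
\hat A&=\mat{\xi^2-r_{21}}{-\xi b_2-b_1}{-\xi c_1-c_2}{c_1b_2-T}
&&(J={\rm II}).\label{eq:Lc}
\end{align}

\emph{The pole $\infty$.} In \eqref{eq:Lb} and \eqref{eq:Lc}, conjugation by
$\left(\begin{smallmatrix}1&0\\\eta&1\end{smallmatrix}\right)$ makes the polar
part block triangular, with $\eta=c_2/\xi+O(\xi^{-2})$ and
$\eta=-c_1/\xi-c_2/\xi^2+O(\xi^{-3})$ respectively. The first diagonal block is
$-\xi+\mu'/\xi$ and $\xi^2+\mu/\xi$ respectively. In all three formulas the
block belonging to $Z$ is $-T-cb/\xi$. It splits into the blocks
$-u-c^ub^u/\xi$, one for each finite pole of $A$.

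\emph{The finite poles.} For $J={\rm V}$ they are $\xi=0,1$, and the nonzero
eigenvalues of the residues are those of $-\mu$ and $-\mu'$. For $J={\rm IV}$
the nonzero eigenvalues of the residue are those of $r_{11}-\mu-b_1c_1=-\mu$.
For $J={\rm III}$ the polar part at $0$ is that of
$-(c_1+\xi c_2)(b_2+\xi b_1)/\xi^2$, and
\[
(b_2+\xi b_1)(c_1+\xi c_2)=1+\mu\xi+O(\xi^2).
\]
So its normal form has one block $-\xi^{-2}-\mu\xi^{-1}$, and the rest is zero.

These rules give the last column of Table~\ref{tab}, apart from FS$^{A_5}$. In
that case $\hat A=-T-cb/\xi$ has rank $5$, and $cb$ has the eigenvalues
$\mu,\mu,\mu',\mu',0$. Twist by $\xi^\mu$ and apply \eqref{eq:La} again. The
result is Fuchsian of rank $3$. Its three finite residues have the types
$111,111,21$, and its residue at $\infty$ has type $21$.

\emph{The potential.} In \eqref{eq:La}, take the blocks of $c$, or
$c_1+\xi c_2$ for III, as first columns of $G$ at the finite poles. Then
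Lemma~\ref{lem:pot} gives $-\tr(b\,dc)$. In \eqref{eq:Lb}, the pole $0$ gives
$-\tr(b_1dc_1)$ and $\res_\infty\tr(\hat A_{12}\,d\eta)$ gives
$-\tr(b_2dc_2)$. In \eqref{eq:Lc}, the latter residue gives $-\tr(b\,dc)$. The
splitting of the $Z$-block contributes zero, as for $J={\rm V}$ in
Lemma~\ref{lem:darboux}. So in every case the potential is again
$\tr(c\,db)$, modulo an exact form.

\begin{proof}[Proof of Theorem~\ref{main} (1)]
For the types in the third column of Table~\ref{tab}, we have found canonical
coordinates, and Hamiltonians whose flows satisfy \eqref{eq:lax}.

For the fourth column, generic parameters of $A$ correspond to generic
exponents of $\hat A$. Then $\hat A$ is irreducible. So is $A$, also in the
ramified cases, by the same argument with the Fuchs relation. The module
$\mathcal N_0$ is a subquotient of the module presented by \eqref{eq:pencil}.
Hence the Laplace transform in Lemma~\ref{lem:laplace} is a nonzero subquotient
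of the equation $\hat A$, and so equals it. The same Hamiltonian flows
therefore give Lax pairs for $\hat A$. Its phase space has dimension $4$ by
\eqref{eq:dim}, and its potential shows that $(q,p)$ are canonical coordinates.

In both columns the image of $(q,p)$ is dense, because $M$ is connected. The
$t_i$ are all the times, by the count of Section~1.2. The uniqueness following
\eqref{eq:B} completes the proof.
\end{proof}

\subsection{Degeneration}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Consider an arrow from a type $\mathsf S$ to a type $\mathsf S'$. Take an
equation of type $\mathsf S'$ with the merged pole at $0$ and normal form
$\sum_{j=1}^r\Lambda_jx^{-j}$. Number the levels there from the finest to the
coarsest. Put $u_j=0$ or $u_j=\ve$, according to which of the two poles of
$\mathsf S$ supplies the $j$-th level. Define
\[
f_j=(x-u_1)\cdots(x-u_j),\qquad \Lambda^\ve=\sum_{j=1}^r\Lambda_j/f_j .
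\]
For small $\ve$, a nonzero difference $\lambda^\ve_a-\lambda^\ve_b$ is
$1/f_{d(a,b)}$ times a unit on a fixed disc about $0$. This has two
consequences. First, for $\ve\ne0$ the poles $0$ and $\ve$ have the types
prescribed by $\mathsf S$. Their normal forms and the $\Lambda_j$ determine each
other linearly, so their exponents are generic for generic data. Second, a
matrix $X$ over $\mathbb C[x]/(f_r)$ stabilizes $\Lambda^\ve$ exactly when
$f_{d(a,b)}$ divides $X_{ab}$ for all $a,b$. So the stabilizer has constant
dimension.

The orbits of $\Lambda^\ve$ therefore form a smooth family. Their symplectic
forms are given by integrating $\tr(A[X,X'])$ around the disc, and so are
holomorphic in $\ve$. For $\ve\ne0$ the orbit is the product of the orbits at
$0$ and $\ve$, by the Chinese remainder theorem. At an irreducible equation
$\mathrm{PGL}_m$ acts freely and its moment map is a submersion. So near the
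given equation the phase spaces $M_\ve$ form a smooth symplectic family,
including $\ve=0$.

Let $n$ be the total number of levels. Consider holomorphic vector fields near
the poles, modulo global ones and those vanishing on the polar divisor. They
form a space of dimension $n-3$. A basis for $\ve=0$ remains a basis for small
$\ve$. Move the local coordinates with these velocities $v$, using one
coordinate $z$ on the whole disc. This gives $n-3$ independent times for every
$\ve$, since at each pole some $\lambda_a-\lambda_b$ has the full pole order.
For these times the Lax matrices $-\sum(vA)_-$ of Lemma~\ref{lem:ham} are
contour integrals, and so are holomorphic in $\ve$.

These are all the times of $\mathsf S$, unless $m=3$ and both levels $111$ lie
at one pole $u$. In that case number the indices so that $1$ and $3$ are
separated by all the levels at $u$, also after merging. The remaining time adds
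a multiple of $(z-u)^{-2}dz$ to $\lambda_2\,dz$. It is independent of the first,
because it does not change $\lambda_1-\lambda_3$. By \eqref{eq:B}, its Lax
matrix is a multiple of $G(u)\diag(0,1,0)G(u)^{-1}/(x-u)$. The stabilizer is
diagonal at $u$, so this matrix is well defined and holomorphic in $\ve$.

Thus all the Lax pairs of $\mathsf S$ converge to Lax pairs of $\mathsf S'$ in
independent directions. By part (1) the flows preserve the symplectic form.
Choose Darboux coordinates holomorphic in $\ve$ and the times. The Hamiltonians
are then primitives of closed 1-forms that are holomorphic in $\ve$, so they
converge as well.
\end{proof}

\subsection{Completeness of the list}\label{sec:complete}

We use two general facts. Put $D_i(a)=\sum_bd_i(a,b)$.
\begin{itemize}
\item[(a)] \cite{A,Y1,H1} Choose an index $a_i$ at each pole. Make $\infty$ an
ordinary point and twist so that $\lambda_{a_i}=0$ at each finite pole. This
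leaves a scalar residue at $\infty$. The middle convolution removing it gives an
equation of rank $\sum_iD_i(a_i)-m$. (A middle convolution is a Laplace
transform, a twist by a power of $\xi$, and an inverse Laplace transform.)
\item[(b)] \cite{B} Suppose that $A=Lx+C+b(x-T)^{-1}c$ is unramified, with $T$
diagonal and of minimal size. Its Laplace transform has rank
$\operatorname{rank}L+\operatorname{size}T$, as in Section~\ref{sec:laplace}.
\end{itemize}
In both cases the new equation is unramified, has generic exponents, and has a
phase space of the same dimension. By Lemma~\ref{lem:laplace}, these operations
preserve isomonodromy.

\begin{proof}[Proof of Theorem~\ref{main} (3)]
Among the unramified equations obtained from the given one, take one of least
rank $m$. Let $r_i$ be its pole orders, and put $n=\sum r_i$,
\[
D_i=\min_aD_i(a),\qquad E_i=\sum_a(D_i(a)-D_i)\ge0 .
\]
By (a) we have $\sum D_i\ge2m$. Formula \eqref{eq:dim} becomes
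\[
m\Big(\sum D_i-2m\Big)+\sum E_i=2 ,
\]
an irregular version of an identity used in \cite{O}. If $m=2$, then
\eqref{eq:dim} gives $n=5$, and we have one of the seven Garnier types. So let
$m\ge3$. Then
\begin{equation}\label{eq:DE}
\sum D_i=2m,\qquad \sum E_i=2 .
\end{equation}
Since $D_i\le r_i(m-1)$, we have $n\ge3$. Suppose that $n=3$ and the equation is
not Fuchsian. It then has the form $C+R/x$ or $Lx+C$. A twist makes $R$ or $L$
singular, and (b) lowers the rank, a contradiction. It remains to treat
$n\ge4$.

\emph{The case $m\le4$.} In any refining sequence of partitions of $3$ or $4$,
some index lies in a largest part at every level. So $D_i$ and $E_i$ are sums of
contributions from the levels:
\[
\begin{array}{c|cc|cccc}
&21&111&31&22&211&1111\\ \hline
D&1&2&1&2&2&3\\
E&1&0&2&0&2&0
\end{array}
\]
The solutions of \eqref{eq:DE} with $n\ge4$ are exactly the last three lists in
\eqref{eq:source}. So the type belongs to the scheme.

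\emph{The case $m\ge5$ does not occur.} Put $g_i=r_im/2-D_i$, so that
$\sum g_i=(n-4)m/2\ge0$. Consider a pole with $g_i\ge0$. Choose an index
attaining $D_i$, and let $m-\delta$ be the size of its part at the coarsest
level. Then $D_i\ge r_i\delta$, so $\delta\le m/2$. Each of the $\delta$ indices
outside this part has $D_i(a)\ge r_i(m-\delta)$. Therefore
\begin{equation}\label{eq:est}
E_i\ge\delta\{r_i(m-2\delta)/2+g_i\}.
\end{equation}

Suppose that $\delta=m/2$. Then $g_i=0$ and the chosen part is never split. So
$E_i$ is the sum of $d_i(a,b)$ over the other half of the indices. This sum is
zero or at least $m-2>2$. Hence $E_i=0$.

If this holds at every pole with $g_i\ge0$, then $\sum g_i\ge0$ forces all
$g_i=0$. Then $\sum E_i=0$, contradicting \eqref{eq:DE}. So some pole has
$g_i\ge0$ and $\delta<m/2$. If $r_i=1$, then $g_i=(m-2\delta)/2$. Thus for every
$r_i$, \eqref{eq:est} gives $2\ge E_i\ge\delta(m-2\delta)$. As $m\ge5$, this
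forces $m=5$, $\delta=2$ and $E_i=2$. Then \eqref{eq:est} gives $r_i+2g_i\le2$,
so $r_i\le2$ and $g_i\le1/2$.

Every other pole has $E_j=0$. We may therefore compute $D_j$ at an index in a
smallest part of its coarsest level. This part has size at most $2$, so
$D_j\ge3r_j$ and $g_j\le-r_j/2$. These poles carry at least two levels in total.
Hence the sum of all the $g$'s is at most $1/2-1<0$, a contradiction.
\end{proof}

\end{document}
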